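\documentclass{amsart}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\def\IR{\mathbb{R}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\d{\mathrm{d}}
\def\loc{\mathrm{loc}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Regular subspaces of symmetric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which symmetric L\'evy processes on $\IR^d$ have proper regular subspaces. For $d=1$ they are exactly the processes of infinite variation. For $d\ge2$ they are exactly the processes that are not compound Poisson, so that all symmetric stable processes are included. For $d=1$ we also prove that every regular subspace is generated by a scale function. Finally, an arbitrary regular Dirichlet form has a proper regular subspace if and only if, for some totally disconnected compact set, the functions locally constant near that set fail to be dense. This is always so when the strongly local part is nonzero.
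\end{abstract}

\maketitle

\section{Introduction}

Dirichlet spaces go back to Beurling and Deny \cite{BD}, and Fukushima \cite{F71} showed that each regular one carries a symmetric Hunt process. The process depends on the domain of the form as well as on its formula. This paper is about how far the domain can be reduced.

Let $E$ be a locally compact separable metric space and $m$ a Radon measure with full support. Let $(\EE,\FF)$ be a Dirichlet form on $L^2(E,m)$ which is regular, that is, $\FF\cap C_c$ is dense in $C_c$ for the uniform norm and in $\FF$ for the norm $\norm{u}_{\EE_1}=(\EE(u,u)+\norm{u}_2^2)^{1/2}$. A subspace $\GG\subset\FF$ is a \emph{regular subspace} if $(\EE,\GG)$ is again a regular Dirichlet form on $L^2(E,m)$. It is \emph{proper} if $\GG\ne\FF$. We consider two questions.
\begin{enumerate}
\item Which forms have proper regular subspaces?
\item What do the regular subspaces look like?
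\end{enumerate}

Fang, Fukushima and Ying \cite{FFY} answered both for linear Brownian motion in terms of scale functions, and linear diffusions were treated in \cite{FHY,LSY}. Li and Ying \cite{LY15} showed that a regular subspace keeps the jump and killing measures, that multidimensional Brownian motion and uniformly elliptic diffusions have proper regular subspaces, and that compound Poisson processes have none. In \cite{LY19} they gave the first pure jump form with a proper regular subspace, and suggested that a strongly local form should always have one.

The closest earlier work is that of Qian, Ying and Zheng \cite{QYZ}. They proved that the symmetric $\alpha$-stable process on $\IR$ has proper regular subspaces exactly when $\alpha\ge1$. For $\alpha>1$ they described all regular subspaces by scale functions, leaving $\alpha=1$ open. For a symmetric L\'evy process on $\IR$ with exponent $\psi$, they showed that there is no proper regular subspace if the paths have finite variation, and that there is one if $\psi(\xi)\ge c\abs{\xi}$ for large $\abs\xi$. This leaves a gap on the line, containing for instance processes with $\psi(\xi)\asymp\abs{\xi}/\log\abs{\xi}$, and it does not cover higher dimensions.

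We consider an arbitrary symmetric L\'evy process on $\IR^d$. Its exponent is
\[
\psi(\xi)=\frac12\,\xi\cdot A\xi+\int(1-\cos\xi\cdot y)\,\nu(\d y),
\]
where $A$ is a non-negative definite symmetric matrix and $\nu$ is a symmetric measure on $\IR^d\setminus\{0\}$ with $\int(1\wedge\abs y^2)\,\nu(\d y)<\infty$. Its Dirichlet form on $L^2(\IR^d,\d x)$ is
\begin{equation}\label{levy}
\EE(u,u)=\int_{\IR^d}\abs{\widehat u(\xi)}^2\psi(\xi)\,\d\xi,\qquad \FF=\{u\in L^2:\EE(u,u)<\infty\},
\end{equation}
and $C_c^\infty$ is dense in $\FF$ \cite[Example 1.4.1]{FOT}. Our main result answers the first question for all these forms.

\begin{theorem}\label{main}
The form \eqref{levy} has a proper regular subspace if and only if one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $d=1$ and the paths have infinite variation, i.e.\ $A\neq0$ or $\int(1\wedge\abs y)\,\nu(\d y)=\infty$;
\item $d\ge2$ and the process is not compound Poisson, i.e.\ $A\ne0$ or $\nu$ is infinite.
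\end{enumerate}
In both cases the intersection of all regular subspaces is $\{0\}$.
\end{theorem}

In particular, for $d\ge2$ the rotationally symmetric $\alpha$-stable process has proper regular subspaces for every $\alpha\in(0,2]$. The threshold $\alpha=1$, and the link with the variation of the paths, belong to dimension one only.

On the line we also answer the second question. A \emph{scale function} is a continuous, strictly increasing function $s$ on $\IR$. Following \cite{QYZ}, put
\[
\FF_s=\{f\circ s: f\text{ is Lipschitz with compact support in }s(\IR)\},
\]
and let $\overline{\FF_s}$ be its $\EE_1$-closure when $\FF_s\subset\FF$.

\begin{theorem}\label{scale}
For every symmetric L\'evy process on $\IR$, the regular subspaces are exactly the spaces $\overline{\FF_s}$, where $s$ is a scale function locally in $\FF$.
\end{theorem}

This includes the Cauchy process, the case left open in \cite{QYZ}.

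The subspaces that we construct for Theorem \ref{main} are of the following kind. For a totally disconnected compact set $K\subset E$, let
\[
\CC^K=\{u\in\FF\cap C_c: u\text{ is constant near each point of }K\},
\]
and let $\FF^K$ be its $\EE_1$-closure. For local forms, such spaces were studied by Hinz and Teplyaev \cite[\S3]{HT}, who noted that they can be proper. It turns out that they decide the first question for every form.

\begin{theorem}\label{cantor}
Let $(\EE,\FF)$ be any regular Dirichlet form. Each $\FF^K$ is a regular subspace, and the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\FF$ has a proper regular subspace;
\item $\FF^K\ne\FF$ for some totally disconnected compact set $K$.
\end{enumerate}
They hold whenever the strongly local part of $\EE$ is nonzero.
\end{theorem}

The last assertion confirms the suggestion in \cite{LY19}. We do not classify the regular subspaces when $d\ge2$.

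The reason for the difference between $d=1$ and $d\ge2$ is as follows. Proper subspaces appear once points can be separated by closed sets across which no function of finite energy can jump. On the line a single point is such a set precisely when the variation is infinite. In higher dimensions a sufficiently rough graph is such a set as soon as $\nu$ is infinite.

For Theorem \ref{scale} we follow the plan of \cite{QYZ}, which is to find enough monotone functions in the subspace. There they are produced from running minima and estimated by a Hardy inequality that excludes $\alpha=1$. We use instead the total variation regularization of Rudin, Osher and Fatemi \cite{ROF}, which does not increase any L\'evy energy. We also mention that the first question is a Stone--Weierstrass problem in the sense of Katznelson and Rudin \cite{KR}; for algebras of Fourier type that problem was studied by Hedberg \cite{H}.

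Section \ref{prelim} contains preliminary lemmas. Theorems \ref{main}--\ref{cantor} are proved in Sections \ref{onlyif}--\ref{ifpart}. Section \ref{general} extends Theorem \ref{main}(b) to arbitrary regular Dirichlet forms on manifolds.

\subsection*{Notation}
Functions are real-valued and the Fourier transform is unitary. For a regular subspace $\GG$, possibly $\FF$ itself, we write
\begin{itemize}
\item $\GG_c=\GG\cap C_c$, where $C_c$ denotes the continuous functions with compact support;
\item $\GG_\loc$ for the functions that agree near each point with a member of $\GG_c$.
\end{itemize}
`Locally in $\FF$' in Theorem \ref{scale} means $s\in\FF_\loc$. We also put $T_\eps u=((-\eps)\vee u)\wedge\eps$ and $\tau_yu=u(\cdot+y)$.

\section{Preliminary lemmas}\label{prelim}

Let $\GG$ be a regular subspace of a regular Dirichlet form $(\EE,\FF)$. We use three standard facts. The first two follow from regularity and \cite[Theorem 1.4.2]{FOT}, and the third from weak compactness.
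\begin{enumerate}[(F1)]
\item $\GG_c$ is an algebra, stable under composition with Lipschitz functions vanishing at $0$. If $L$ is compact and $V\supset L$ is open, there is a \emph{cutoff} $\chi\in\GG_c$ with $0\le\chi\le1$, $\chi=1$ near $L$ and $\supp\chi\subset V$.
\item For $u\in\FF$, $\norm{T_\eps u}_{\EE_1}\to0$ as $\eps\downarrow0$.
\item If $u_n$ is bounded in $\FF$ and $u_n\to u$ weakly in $L^2$, then $u$ is an $\EE_1$-limit of convex combinations of the $u_n$.
\end{enumerate}

We also use the Beurling--Deny formula (\cite[\S\S3.2, 4.5]{FOT}, \cite[\S4.3]{CF}). With $\nabla u(x,y)=u(x)-u(y)$, and $\widetilde u$ a quasi continuous version of $u$,
\begin{equation}\label{BDf}
\EE(u,u)=\frac12\mu^c_{\langle u\rangle}(E)+\int_{E\times E}(\nabla\widetilde u)^2\,\d J+\int_E\widetilde u^2\,\d k,\qquad u\in\FF.
\end{equation}
The first term is the strongly local part. For each Borel set $B$, the map $u\mapsto\mu^c_{\langle u\rangle}(B)^{1/2}$ is a continuous seminorm on $\FF$, and $\mu^c_{\langle u\rangle}$ vanishes on any open set where $u\in\FF_c$ is constant. The jump measure $J$ is symmetric and $\sigma$-finite. It does not charge the diagonal, nor $N\times E$ when $N$ has zero capacity. For the form \eqref{levy}, the strongly local part is $\frac12\int(\xi\cdot A\xi)\abs{\widehat u}^2\,\d\xi$, while $J(\d x,\d y)=\frac12\nu(\d y-x)\,\d x$ and $k=0$.

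\begin{lemma}\label{basic}
\begin{enumerate}[\upshape(i)]
\item $\GG_\loc$ is an algebra containing the constants and stable under composition with Lipschitz functions, and $\GG_\loc\cap C_c=\GG_c$.
\item Let $\CC\subset\FF_c$ be an algebra that separates points, has no common zero, and is stable under composition with Lipschitz functions vanishing at $0$. Then each $f\in C_c$ is a uniform limit of members of $\CC$ supported in $\supp f$, and the $\EE_1$-closure of $\CC$ is a regular subspace.
\item For every totally disconnected compact set $K$, part {\upshape(ii)} applies to $\CC^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertions follow from (F1). Let $u\in\GG_\loc\cap C_c$. Choose finitely many $u_i\in\GG_c$ and cutoffs $\chi_i\in\GG_c$ such that $u=u_i$ on $\supp\chi_i$ and the sets $\{\chi_i=1\}$ cover $\supp u$. Then $u=\sum_iu_i\chi_i\prod_{j<i}(1-\chi_j)\in\GG_c$.

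(ii) By the Stone--Weierstrass theorem there is $u\in\CC$ with $\norm{f-u}_\infty\le\eps$. Then $u-T_\eps u\in\CC$ is supported in $\supp f$ and is within $2\eps$ of $f$. In particular $\CC$ is dense in $L^2$. By (F3), its closure is stable under $u\mapsto(0\vee u)\wedge1$.

(iii) Given $x\ne y$, the totally disconnected compact set $K\cup\{x,y\}$ splits into disjoint compact sets $L\ni x$ and $L'\ni y$. A cutoff for $L\subset E\setminus L'$ lies in $\CC^K$ and separates $x$ from $y$. A cutoff for $K\cup\{x\}\subset E$ lies in $\CC^K$ and does not vanish at $x$. The other conditions are clear.
\end{proof}

The operator $P_\lambda$ in the next lemma is the total variation regularization of \cite{ROF}, written through a projection as in \cite{Ch}. Its one-dimensional structure is well known from the taut string method; see \cite{O}. We include a proof of the properties we need.

\begin{lemma}\label{taut}
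For $u\in C_c(\IR)$ and $\lambda>0$ there is $w=P_\lambda u\in C_c(\IR)$ such that:
\begin{enumerate}[\upshape(i)]
\item $\norm w_2\le\norm u_2$, and $\norm{\tau_yw-w}_2\le\norm{\tau_yu-u}_2$ for all $y$;
\item $P_\lambda u\to u$ weakly in $L^2$ as $\lambda\downarrow0$;
\item $w$ has bounded variation, and the measures $(\d w)^+$ and $(\d w)^-$ have disjoint supports;
\item $w$ is locally constant on $\{w\ne u\}$, and vanishes outside any compact interval containing $\supp u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set
\[
B_\lambda=\Big\{g\in L^2(\IR):\Big|\int_a^bg\,\d x\Big|\le2\lambda\text{ for all }a<b\Big\}
\]
is closed, convex, translation invariant, and contains $0$. Let $\Pi$ be the nearest point projection of $L^2$ onto $B_\lambda$, and put $P_\lambda=I-\Pi$. For every $u\in L^2$,
\begin{equation}\label{vi}
(P_\lambda u,g)\le(P_\lambda u,\Pi u),\qquad g\in B_\lambda.
\end{equation}
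Hence $(P_\lambda u-P_\lambda v,\Pi u-\Pi v)\ge0$, so both $P_\lambda$ and $\Pi$ are $1$-Lipschitz on $L^2$. They fix $0$ and commute with translations, which gives (i). The function $u-P_\lambda u=\Pi u$ has norm at most $\norm u_2$, and its integral over any bounded interval is at most $2\lambda$ in absolute value. This gives (ii).

Write $\Pi u=-z'$, where $z$ is locally absolutely continuous and $\abs z\le\lambda$. Thus $z'=w-u$. Apply \eqref{vi} to $g=-\zeta'$ for all $\zeta\in C_c^1$ with $\abs\zeta\le\lambda$. It follows that $w$ has a version of bounded variation and that
\[
\lambda\,\abs{\d w}(\IR)\le-\int wz'\,\d x=\int z\,\d w.
\]
There are no boundary terms, because $z$ is bounded and $w\in L^2$ forces $w(\pm\infty)=0$. Since $z$ is continuous and $\abs z\le\lambda$, we get $z=\pm\lambda$ on $\supp(\d w)^\pm$. This proves (iii).

Let $x\in\supp(\d w)^+$. Then $z$ has a maximum at $x$, and its one-sided derivatives give $w(x-)\ge u(x)\ge w(x+)$. On the other hand $w(x-)\le w(x+)$, since $x\notin\supp(\d w)^-$. So $w(x\pm)=u(x)$. The same holds on $\supp(\d w)^-$. Therefore $w$ has a continuous version, which equals $u$ on $\supp\abs{\d w}$ and is locally constant elsewhere.

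Finally let $\supp u\subset[a,b]$, and suppose $w(x)\ne0$ for some $x>b$. The set $\{y\ge x:w(y)=w(x)\}$ is then open and closed in $[x,\infty)$, which contradicts $w\in L^2$. The case $x<a$ is the same.
\end{proof}

For $w$ as above we write $w=w^\uparrow-w^\downarrow$, where
\[
w^\uparrow(x)=(\d w)^+((-\infty,x]),\qquad w^\downarrow(x)=(\d w)^-((-\infty,x]).
\]
These functions are bounded, continuous and nondecreasing.

\begin{lemma}\label{mono}
Let $\GG$ be a regular subspace of \eqref{levy} with $d=1$. If $u\in\GG_c$ and $w=P_\lambda u$, then $w\in\GG_c$, $\norm w_{\EE_1}\le\norm u_{\EE_1}$, and $w^\uparrow,w^\downarrow\in\GG_\loc$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, for every $f\in L^2$ and with $0\cdot\infty=0$,
\begin{equation}\label{transl}
\EE(f,f)=\frac A2\,\sup_{y\ne0}\frac{\norm{\tau_yf-f}_2^2}{y^2}+\frac12\int\norm{\tau_yf-f}_2^2\,\nu(\d y).
\end{equation}
So Lemma \ref{taut}(i) gives $w\in\FF$ and $\norm w_{\EE_1}\le\norm u_{\EE_1}$.

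We now truncate as in \cite[Lemma 2.2]{QYZ}. Put $h=u-w\in\FF_c$. Near a zero of $h$, the function $h-T_\eps h$ vanishes. Near any other point, $h$ differs from $u$ by a constant. Hence $h-T_\eps h\in\GG_\loc\cap C_c=\GG_c$. By (F2), $h\in\GG$, and so $w\in\GG_c$. By Lemma \ref{taut}(iii), near each point either $w^\uparrow$ or $w^\uparrow-w$ is constant. Thus $w^\uparrow$ and $w^\downarrow=w^\uparrow-w$ belong to $\GG_\loc$.
\end{proof}

\section{Proof of the `only if' part of Theorem \ref{main}}\label{onlyif}

The two statements needed here are due to \cite{LY15} and \cite{QYZ}. We give short proofs for completeness. Let $\GG$ be a regular subspace of \eqref{levy}.

If $A=0$ and $\nu$ is finite, then $\psi$ is bounded and the $\EE_1$-norm is equivalent to the $L^2$-norm. So $\GG$ is closed and dense in $L^2$, and $\GG=\FF$.

Now let $d=1$, $A=0$ and $\int(1\wedge\abs y)\,\nu(\d y)<\infty$. For any $a<b$ there is a nondecreasing $\theta_{a,b}\in\GG_\loc$ equal to $0$ on $(-\infty,a]$ and to $1$ on $[b,\infty)$. Indeed, take a nonzero $u\in\GG_c$ supported in $[a,b]$. For small $\lambda$ we have $w=P_\lambda u\ne0$, and a multiple of $w^\uparrow$ has the required properties.

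Given $f\in C_c^\infty$, define the finite sum
\[
f_n=\sum_{j\in\mathbb Z}\Big(f\Big(\frac{j+1}n\Big)-f\Big(\frac jn\Big)\Big)\theta_{j/n,(j+1)/n}.
\]
It agrees with $f$ on $n^{-1}\mathbb Z$ and is monotone between consecutive grid points. So the $f_n$ are supported in a fixed interval, belong to $\GG_c$, and converge uniformly to $f$. Moreover $\norm{f_n}_\infty\le\norm f_\infty$, and the total variations satisfy $\Var f_n\le\Var f$. Hence
\[
\norm{\tau_yf_n-f_n}_2^2\le\min\big\{2\norm f_\infty\abs y\Var f,\ 4\norm{f_n}_2^2\big\}\le C(1\wedge\abs y)
\]
with $C$ independent of $n$. By \eqref{transl} the $f_n$ are bounded in $\FF$, and $f\in\GG$ by (F3). Thus $\GG=\FF$.

\section{Proof of Theorem \ref{scale}}

Let $s\in\FF_\loc$ be a scale function. By Lemma \ref{basic}(i), $\FF_s\subset\FF_c$. By Lemma \ref{basic}(ii), $\overline{\FF_s}$ is a regular subspace.

Conversely, let $\GG$ be a regular subspace. Choose a sequence $u_i\in\GG_c$ dense in $\GG$, and put $W=\{P_{1/j}u_i:i,j\ge1\}$. By Lemma \ref{mono}, Lemma \ref{taut}(ii) and (F3), the closed linear span of $W$ is $\GG$. Let $v_1,v_2,\dots\in\GG_\loc$ enumerate the functions $w^\uparrow$ and $w^\downarrow$ for $w\in W$. Take cutoffs $\chi_j\in\GG_c$ equal to $1$ on $[-j,j]$. Then $\chi_jv_n\in\GG_c$, and we can choose $c_n>0$ with
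\[
c_n\Big(\norm{v_n}_\infty+\max_{j\le n}\norm{\chi_jv_n}_{\EE_1}\Big)\le2^{-n}.
\]
The function $s=\sum_nc_nv_n$ is continuous and nondecreasing. For each $j$ the series $\sum_nc_n\chi_jv_n$ converges in $\GG$, so $s\in\GG_\loc\subset\FF_\loc$. If $s$ were constant on an interval, then so would be every member of $W$, and hence of $\GG_c$. This is impossible, so $s$ is a scale function.

By Lemma \ref{basic}(i), $\FF_s\subset\GG_c$. On the other hand, if $w\in W$ has $w^\uparrow=v_p$ and $w^\downarrow=v_q$, then
\[
\abs{w(x)-w(y)}\le(c_p^{-1}+c_q^{-1})\abs{s(x)-s(y)}.
\]
So $w\circ s^{-1}$ is Lipschitz with compact support in $s(\IR)$, that is, $w\in\FF_s$. Therefore $\overline{\FF_s}=\GG$.

\section{Proof of Theorem \ref{cantor}}

By Lemma \ref{basic}(iii), each $\FF^K$ is a regular subspace, so (b) implies (a). We show that (b) holds if the strongly local part is nonzero, and that (a) implies (b) if it is zero.

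Let $\GG$ be any regular subspace. Using (F1) and a countable base of $E$, choose cutoffs $g_n\in\GG_c$, $n\ge1$, such that for all $x\ne y$ there is $n$ with $g_n(x)=1$ and $g_n(y)=0$. We call $(g_n)$ a \emph{separating sequence}. If $t_n\in(0,1)$, any set that avoids all the level sets $\{g_n=t_n\}$ is totally disconnected.

\begin{lemma}\label{local}
If $u\in\FF$ and $\mu^c_{\langle u\rangle}\ne0$, then $u\notin\FF^K$ for some totally disconnected compact set $K$.
\end{lemma}

\begin{proof}
Put $\mu=\mu^c_{\langle u\rangle}$. Take a compact set $L$ with $\mu(L)>0$ and a separating sequence $(g_n)$. Since $\mu$ is finite, there are nonempty open intervals $I_n\subset(0,1)$ with $\mu(g_n\in I_n)\le2^{-n-1}\mu(L)$. The set $K=L\setminus\bigcup_n\{g_n\in I_n\}$ is compact and totally disconnected, and $\mu(K)>0$. The continuous seminorm $f\mapsto\mu^c_{\langle f\rangle}(K)^{1/2}$ vanishes on $\CC^K$, hence on $\FF^K$, but not at $u$.
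\end{proof}

For the rest of the section the strongly local part is zero. We shall take a functional annihilating $\GG_c$ and shrink its support by multiplying it by members of $\GG_c$, a device familiar from de Branges' proof of the Stone--Weierstrass theorem \cite{dB}.

Equip $\FF_c$ with the norm $\norm f_*=\norm f_\infty+\norm f_{\EE_1}$, and write $\norm\ell$ for the dual norm. Let $\LL$ be the space of functionals
\[
\ell(f)=\int a\,\nabla f\,\d J+\int f\,\d\mu,
\]
where $a\in L^2(J)$ and $\mu$ is a finite signed measure. For $g\in\FF_c$ put $(g\ell)(f)=\ell(gf)$. We have
\begin{equation}\label{leibniz}
\nabla(gf)(x,y)=g(y)\nabla f(x,y)+f(x)\nabla g(x,y),
\end{equation}
and $a\nabla g\in L^1(J)$. Hence $g\ell\in\LL$, and
\begin{equation}\label{mult}
\norm{g\ell}\le\Big(\int a(x,y)^2g(y)^2\,\d J\Big)^{1/2}+\int\abs{a\nabla g}\,\d J+\int\abs g\,\d\abs\mu.
\end{equation}

\begin{lemma}\label{cut}
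Let $\ell\in\LL$, $g\in\GG_c$ and $\eps>0$. There are a nonempty open interval $I\subset(0,1)$ and $e\in\GG_c$ such that $e=1$ on $\{g\in I\}$ and $\norm{e\ell}<\eps$.
\end{lemma}

\begin{proof}
Let $\eta(r)=1\wedge(2-2\abs r)^+$. For $t\in(\frac13,\frac23)$ and $0<\delta<\frac13$, the function $e_t=\eta((g-t)/\delta)$ lies in $\GG_c$ by (F1). It equals $1$ where $\abs{g-t}<\delta/2$. Since $0\le\eta\le1_{[-1,1]}$ and $\Var\eta=2$,
\[
\int e_t(x)\,\d t\le2\delta,\qquad\int\abs{\nabla e_t(x,y)}\,\d t\le\min\{2\abs{\nabla g(x,y)},4\delta\}.
\]
So the integral over $t\in(\frac13,\frac23)$ of the right-hand side of \eqref{mult}, with $e_t$ in place of $g$, is at most
\[
\sqrt{2\delta}\,\norm a_{L^2(J)}+\int\abs a\min\{2\abs{\nabla g},4\delta\}\,\d J+2\delta\abs\mu(E).
\]
By dominated convergence this tends to $0$ as $\delta\downarrow0$. Thus $\norm{e_t\ell}<\eps$ for suitable $\delta$ and $t$.
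\end{proof}

Suppose now that $\GG$ is proper. Choose $u\in\FF_c\setminus\GG$, and $v\in\FF$ which is $\EE_1$-orthogonal to $\GG$ and has $\EE_1(v,u)=1$. Let $\chi\in\GG_c$ be a cutoff equal to $1$ on $\supp u$, and put $\ell_0(f)=\EE_1(v,\chi f)$. Then $\ell_0(u)=1$. Also $\ell_0\in\LL$ by \eqref{BDf} and \eqref{leibniz}, because the measure $\chi\widetilde v\,(m+k)$ is finite.

Let $(g_n)$ be a separating sequence in $\GG_c$. Given $\ell_{n-1}\in\LL$, apply Lemma \ref{cut} to $\ell_{n-1}$, $g_n$ and $\eps=2^{-n-1}/\norm u_*$. This yields $I_n$ and $e_n$, and we put $\ell_n=\ell_{n-1}-e_n\ell_{n-1}\in\LL$. The $\ell_n$ converge in norm to a bounded functional $\ell$ with $\ell(u)\ge\frac12$. Explicitly,
\[
\ell_n(f)=\EE_1\big(v,\chi(1-e_1)\cdots(1-e_n)f\big).
\]
Hence $\ell_n(f)=0$ if $f\in\GG_c$, and also if $f$ vanishes on the compact set
\[
K_n=\supp\chi\setminus\bigcup_{j\le n}\{g_j\in I_j\}.
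\]
The set $K=\bigcap_nK_n$ is compact and totally disconnected.

We claim that $\ell$ vanishes on $\CC^K$. A function $f\in\CC^K$ takes finitely many values $c_i$ on $K$, and the compact set $K\cap\{f=c_i\}$ lies in the interior of $\{f=c_i\}$. Let $\chi_i\in\GG_c$ be a cutoff for this pair of sets. Then $b=\sum_ic_i\chi_i\in\GG_c$ equals $f$ on a neighbourhood of $K$, hence on $K_n$ for large $n$. For such $n$, $\ell_n(f)=\ell_n(b)=0$. This proves the claim.

Finally, suppose that $u\in\FF^K$, and let $f_j\in\CC^K$ converge to $u$ in $\FF$. Given $\eps>0$, Lemma \ref{basic} provides $p\in\CC^K$ with $\norm{u-p}_\infty\le\eps$. The functions $p+T_\eps(f_j-p)\in\CC^K$ are uniformly within $2\eps$ of $u$, are bounded in $\FF$, and converge to $u$ in $L^2$. By (F3), some convex combination $q$ of them satisfies $\norm{u-q}_*\le3\eps$. Since $\eps$ is arbitrary, $\ell(u)=0$, a contradiction. Hence $u\notin\FF^K$, and Theorem \ref{cantor} is proved.

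\section{Proof of the `if' part of Theorem \ref{main}}\label{ifpart}

The construction does not use translation invariance. So let $(\EE,\FF)$ be any regular Dirichlet form, and let $U\subset E$ be an open set homeomorphic to $\IR^d$.

For open $V\subset U$, let $N(V)$ be the set of $f\in\FF$ that are $m$-a.e.\ constant near each point of $V$. As $m$ has full support, this means that $f$ is a.e.\ constant on each component of $V$. In particular $N(V)$ is a closed subspace of $\FF$. We call a relatively closed set $S\subset U$ \emph{removable} if
\[
N(V\setminus S)=N(V)\quad\text{for every open }V\subset U.
\]
We say that $S$ \emph{separates} $x$ and $y$ if no connected subset of $U\setminus S$ contains both.

\begin{lemma}\label{thicken}
Suppose that $S_1,S_2,\dots$ are removable and that any two distinct points of $U$ are separated by some $S_n$. Then for each $u\in\FF\setminus N(U)$ there is a totally disconnected compact set $K\subset U$ with $u\notin\FF^K$.
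\end{lemma}

\begin{proof}
Let $\rho(V)$ be the $\EE_1$-distance from $u$ to $N(V)$. If open sets $W_j$ increase to $W$, the closed subspaces $N(W_j)$ decrease to $N(W)$. The orthogonal projections onto them then converge strongly, so
\begin{equation}\label{inner}
\rho(W_j)\uparrow\rho(W).
\end{equation}

Fix $0<c<\rho(U)$ and put $V_0=U$. Suppose that $V_{n-1}$ is open and $\rho(V_{n-1})>c$. Since $S_n$ is removable, $\rho(V_{n-1}\setminus S_n)>c$. By \eqref{inner}, there is an open set $V_n$ with $\rho(V_n)>c$ whose closure is a compact subset of $V_{n-1}\setminus S_n$.

The compact set $K=\bigcap_{n\ge1}\overline{V_n}$ avoids every $S_n$, so it is totally disconnected. Any $f\in\CC^K$ is locally constant on an open neighbourhood of $K$, and this neighbourhood contains some $V_n$. Thus $f\in N(V_n)$ and $\norm{u-f}_{\EE_1}>c$. Hence $u\notin\FF^K$.
\end{proof}

In dimension at least two, the graph of a generic continuous function is removable.

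\begin{proposition}\label{graphs}
Let $d\ge2$, and suppose that $J(D\times D)=\infty$ for every nonempty open $D\subset U$. Then for each $u\in\FF\setminus N(U)$ there is a totally disconnected compact set $K\subset U$ with $u\notin\FF^K$.
\end{proposition}

\begin{proof}
Identify $U$ with $\IR^d$. As $L$ ranges over the lines through $0$, the sets $\{(x,y)\in U^2:0\ne x-y\in L\}$ are disjoint. Only countably many of them have positive $J$-measure. After a rotation, and writing $x=(x',x_d)\in\IR^{d-1}\times\IR$, we may therefore assume
\begin{equation}\label{generic}
J\big(\{(x,y)\in U^2:x'=y'\}\big)=0.
\end{equation}
Let $C_b$ be the Banach space of bounded continuous functions on $\IR^{d-1}$. A \emph{box} will be a product of $d$ bounded open intervals with rational endpoints. For $\phi\in C_b$ and a box $Q$, put
\[
S_\phi=\{x:x_d=\phi(x')\},\qquad Q_\phi^\pm=\{x\in Q:\pm(x_d-\phi(x'))>0\}.
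\]
Call $\phi$ \emph{good} if $m(S_\phi)=0$ and $J(Q_\phi^-\times Q_\phi^+)=\infty$ for every box $Q$ that meets $S_\phi$.

\textbf{Step 1.} \emph{Good functions are dense in $C_b$.} By Baire's theorem it suffices to show that, for each box $Q$ and each $n\ge1$, the sets
\begin{align*}
M&=\{\phi:m(S_\phi\cap Q)\ge1/n\},\\
B&=\{\phi:S_\phi\cap Q\ne\emptyset,\ J(Q_\phi^-\times Q_\phi^+)\le n\}
\end{align*}
are nowhere dense.

If $\phi_j\to\phi$, then $\limsup_j1_{S_{\phi_j}}\le1_{S_\phi}$. Since $m(Q)<\infty$, it follows that $M$ is closed. The graphs of the functions $\phi+c$, $c\in\IR$, are disjoint, so only finitely many of these functions lie in $M$. Thus $M$ is nowhere dense.

The set $O=\{\phi:J(Q_\phi^-\times Q_\phi^+)>n\}$ is open by Fatou's lemma, and it is disjoint from $B$. The boundary of an open set is nowhere dense, so it is enough to prove $B\subset\overline O$. Let $\phi\in B$ and $\eps>0$. The open set
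\[
D=\{x\in Q:\abs{x_d-\phi(x')}<\eps/2\}
\]
is nonempty. Let $Z$ be a standard Gaussian vector in $\IR^{d-1}$, and let $\Theta$ be independent of $Z$ and uniform on $[0,2\pi]$. Define
\[
\omega_j(x')=jZ\cdot x'+\Theta,\qquad\phi_j=\phi+\eps\sin\omega_j.
\]
Fix $x,y\in D$ with $x'\ne y'$. For integers $p,q$,
\[
\mathbb E\,e^{ip\omega_j(x')+iq\omega_j(y')}=1_{\{p+q=0\}}\,e^{-j^2p^2\abs{x'-y'}^2/2}.
\]
So, as $j\to\infty$, the pair $(\omega_j(x'),\omega_j(y'))$ modulo $2\pi$ converges in law to the uniform distribution on the torus. In particular, the event
\[
\{\sin\omega_j(x')>\tfrac12,\ \sin\omega_j(y')<-\tfrac12\}
\]
has probability tending to $\frac19$. On this event $x\in Q^-_{\phi_j}$ and $y\in Q^+_{\phi_j}$. By Fubini's theorem, Fatou's lemma and \eqref{generic},
\[
\liminf_{j\to\infty}\mathbb E\,J(Q_{\phi_j}^-\times Q_{\phi_j}^+)\ge\tfrac19J(D\times D)=\infty.
\]
Hence some realization of some $\phi_j$ lies in $O$. As $\norm{\phi_j-\phi}_\infty\le\eps$, we get $\phi\in\overline O$.

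\textbf{Step 2.} \emph{If $\phi$ is good, then $S_\phi$ is removable.} Let $f\in N(V\setminus S_\phi)$ and $x\in V\cap S_\phi$. Choose a box $Q=Q'\times(a,b)$ with $x\in Q\subset V$ and $a<\phi<b$ on $Q'$. The open sets $Q_\phi^\pm$ are connected, so $f$ equals a constant $c^\pm$ a.e.\ on $Q_\phi^\pm$. By quasi continuity, $\widetilde f=c^\pm$ quasi everywhere on $Q_\phi^\pm$ \cite[Lemma 2.1.4]{FOT}. Now \eqref{BDf} gives
\[
\int_{Q_\phi^-\times Q_\phi^+}(c^+-c^-)^2\,\d J\le\EE(f,f)<\infty,
\]
so $c^+=c^-$. Since $m(S_\phi)=0$, the function $f$ is a.e.\ constant on $Q$. Thus $f\in N(V)$.

\textbf{Step 3.} \emph{Countably many good graphs separate points.} The set
\[
\Omega_\phi=\{(x,y)\in U^2:(x_d-\phi(x'))(y_d-\phi(y'))<0\}
\]
is open, and each pair in it is separated by $S_\phi$. For fixed $x\ne y$, the set of $\phi$ with $(x,y)\in\Omega_\phi$ is nonempty and open in $C_b$, so it contains a good function. Thus the sets $\Omega_\phi$ with $\phi$ good cover the complement of the diagonal in $U^2$. We take a countable subcover and apply Lemma \ref{thicken}.
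\end{proof}

We can now finish the proof of Theorem \ref{main}. Let $(\EE,\FF)$ be the form \eqref{levy}, assume (a) or (b), and let $0\ne u\in\FF$. It suffices to find a regular subspace that does not contain $u$. Take $U=\IR^d$, so that $N(U)=\{0\}$.

If $A\ne0$, then $\xi\cdot A\xi>0$ for a.e.\ $\xi$. So $\mu^c_{\langle u\rangle}\ne0$, and Lemma \ref{local} applies.

If $d=1$ and $\int(1\wedge\abs y)\,\nu(\d y)=\infty$, then for all $a\in\IR$ and $r>0$,
\[
J\big((a-r,a)\times(a,a+r)\big)\ge\frac12\int_{(0,r)}y\,\nu(\d y)=\infty.
\]
As in Step 2, every one-point set is removable. Lemma \ref{thicken} applies, with $S_n$ running through the rational points.

If $d\ge2$ and $\nu$ is infinite, let $D$ be an open set containing a ball $B(x,2r)$. Then
\[
J(D\times D)\ge\tfrac12\,m(B(x,r))\,\nu(\{0<\abs y<r\})=\infty,
\]
and Proposition \ref{graphs} applies. Theorem \ref{main} is proved.

\begin{remark}
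No nondegeneracy was assumed. If $Y$ is the symmetric $\alpha$-stable process on $\IR$ with $\alpha<1$, then $Y$ has no proper regular subspace, while the process $(Y,0)$ on $\IR^2$ has one.
\end{remark}

\section{Generalization to Dirichlet forms on manifolds}\label{general}

For an open set $D\subset E$, the $\EE_1$-closure of $\FF\cap C_c(D)$ is a regular Dirichlet form on $L^2(D,m)$, called the \emph{part} of $\FF$ on $D$ \cite[Theorem 4.4.3]{FOT}. The next result shows that in dimension at least two the only local obstruction to proper regular subspaces is the obvious one.

\begin{theorem}
Let $(\EE,\FF)$ be a regular Dirichlet form on a topological manifold $E$ of dimension $d\ge2$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item the part of $\FF$ on every nonempty open set has a proper regular subspace;
\item there is no nonempty open set $D$ with $C_c(D)\subset\FF$.
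\end{enumerate}
If they hold, then $\FF$ has no minimal regular subspace.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Suppose $C_c(D)\subset\FF$. By the closed graph theorem, for each compact $L\subset D$ there is $C_L$ with $\norm f_{\EE_1}\le C_L\norm f_\infty$ for all continuous $f$ supported in $L$. By the approximation in Lemma \ref{basic}(ii), every regular subspace of the part on $D$ then contains $C_c(D)$. So none is proper.

(b)$\Rightarrow$(a). Condition (b) passes to parts, so it is enough to find a proper regular subspace of $\FF$ itself. By Theorem \ref{cantor} we may assume that the strongly local part is zero. Suppose that $J(D\times D)<\infty$ for a nonempty open set $D$. Let $L\subset D$ be compact, and let $\chi\in\FF_c$ be a cutoff for this pair. Then $J(L\times D^c)\le\EE(\chi,\chi)<\infty$, and every $f\in\FF_c$ supported in $L$ satisfies
\[
\norm f_{\EE_1}^2\le\big(4J(D\times D)+2J(L\times D^c)+m(L)+k(L)\big)\norm f_\infty^2.
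\]
With Lemma \ref{basic}(ii) this gives $C_c(D)\subset\FF$, contrary to (b). So Proposition \ref{graphs} applies in any coordinate neighbourhood $U$ homeomorphic to $\IR^d$, with any $u\in\FF_c$ that is not constant on $U$.

Finally, every regular subspace inherits (b), and so has a proper regular subspace of its own.
\end{proof}

\end{document}
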